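# Nonlinear Spinor Fields in Non-diagonal Bianchi type-III spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massive, self-interacting spinor field in Bianchi type-III spacetime, assuming neither a diagonal metric nor a relation between shear and expansion. One off-diagonal metric function suffices to satisfy all the Einstein equations, for any mass and any nonlinearity $F(S)$, where $S=\bar\psi\psi$. We determine the future of these solutions when the potential is a sum of powers with lowest term $\lambda S^{2n}$. For $\lambda>0$ the deceleration parameter tends to $3\min(n,\frac12)-1$, so the threshold for acceleration is $n=1/3$. For $\lambda<0$ and $n<1/2$ we find collapse or asymptotically periodic volume, but no periodic solution. For massive fields with $n<1/2$, the diagonal metric used previously admits no solution with $S\neq0$. Finally, for the general type-III metric and a general homogeneous spinor, we prove that the accelerating solutions are stable. We also prove a cosmic no-hair theorem that allows arbitrarily large initial shear and curvature.

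## I. Introduction

The accelerated expansion of the Universe [1] has motivated many models of dark energy. A self-interacting spinor field is one candidate, since its potential can imitate very different equations of state at different epochs [2].

In an anisotropic spacetime, however, spin produces off-diagonal stresses. This was recognized in the early work on homogeneous Einstein–Dirac fields [3–5], and Henneaux [4] solved the linear theory in Bianchi type I in full. Most later work on nonlinear spinors keeps the metric diagonal and treats the off-diagonal equations as restrictions [6], including a recent Kantowski–Sachs model [7]. The linear Dirac field has also been studied in locally rotationally symmetric (LRS) spacetimes by covariant, numerical and phase-space methods [8, 9]. The "LRS class III" of those papers is not the Bianchi type of the same number.

The closest work to ours is that of Saha [10]. For a diagonal type-III metric, with shear assumed proportional to expansion, he found that the mass and the nonlinearity survive and that the spacetime stays LRS and anisotropic. For a potential with lowest term $\lambda S^{2n}$, $n<1/2$, he reported acceleration when $\lambda>0$ and, numerically, oscillation when $\lambda<0$. However, the field equations are already closed without the proportionality condition. Moreover, the component $T_{01}$, given as zero in [10], does not vanish identically.

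Here we remove both assumptions. We construct solutions of the full system for every potential (Result 1) and determine their future evolution (Results 2 and 3). We show that the off-diagonal term is indispensable (Result 4). We then treat the general homogeneous type-III system (Results 5 and 6).

We use the orthonormal frame method [11]. For a perfect fluid with a linear equation of state, the three regimes in Result 2 are known [12], and our monotone function is adapted from that theory [13]. Results 5 and 6 follow the strategy of Wald [14] and its power-law version [15]. Those theorems do not apply directly, because the spin–curvature term in the energy density has no definite sign.

## II. Basic equations

We consider Einstein gravity, with $\kappa=8\pi G$, minimally coupled to a classical spinor field. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

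### A. Gravitational field

Let $ds^2=dt^2-g_t$, where $g_t$ is any left-invariant metric on the type-III group. Let $e_0=\partial_t$, and let $e_i$ be an invariant orthonormal triad. Spatial indices are Euclidean, and $\hat u_{ij}=\epsilon_{ijl}u_l$ for a vector $u$. Write

$$\nabla_ie_0=k_{ij}e_j,\qquad \nabla_0e_i=\hat\Omega_{ij}e_j,\qquad \nabla_ie_j=k_{ij}e_0+\epsilon_{jlr}w_{ir}e_l. \tag{2.1}$$

The angular velocity $\Omega$ is a gauge choice, and the triad evolves by

$$\dot e_i=(\hat\Omega-k)_{ij}e_j. \tag{2.2}$$

The expansion is $\vartheta=\operatorname{tr}k=\dot V/V$, where $V$ is the volume scale. The shear $\sigma$ is the trace-free part of $k$, and $|\sigma|^2=\sigma_{ij}\sigma_{ij}$. We put $\tau=\operatorname{tr}w$ and $d_i=\epsilon_{ijl}w_{jl}$, and denote the Ricci tensor of $g_t$ by $\mathcal R$.

At any instant we may take $e_1$ along the derived algebra and $e_2$ in the two-dimensional Abelian ideal. In this *adapted* triad

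$$[e_3,e_1]=he_1,\qquad [e_3,e_2]=-2\tau e_1,\qquad [e_1,e_2]=0,\qquad h>0.$$

The Koszul formula gives

$$w=\begin{pmatrix}-\tau&-h&0\\0&\tau&0\\0&0&\tau\end{pmatrix},\qquad d=-he_3,\qquad \operatorname{tr}\mathcal R=-2(h^2+\tau^2), \tag{2.3}$$

$$\operatorname{div}k=\bigl(-2hk_{13},\;\;2\tau k_{13}-hk_{23},\;\;h(k_{11}-k_{33})-2\tau k_{12}\bigr). \tag{2.4}$$

If $\tau=0$, then $\mathcal R=\operatorname{diag}(-h^2,0,-h^2)$.

### B. Spinor field

The Lagrangian is

$$L_{\rm sp}=\frac i2\left[\bar\psi\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bar\psi\,\gamma^\mu\psi\right]-U(S),\qquad U=m_{\rm sp}S+F(S). \tag{2.5}$$

We take $U\in C^2$ and set $M=U'(S)$ and $p=SM-U$. We say that $U$ is of *polynomial type* if it is a finite sum of real powers of $S>0$. Negative $S$ is reduced to this case by $\psi\to\gamma_5\psi$, which replaces $U(S)$ by $U(-S)$.

We use the Hermitian matrices $\beta=\gamma^0$ and $\alpha_i=\gamma^0\gamma^i=\gamma_5\Sigma_i$. Here $\Sigma_i\Sigma_j=\delta_{ij}+i\epsilon_{ijl}\Sigma_l$, while $\beta$ and $\gamma_5$ anticommute with each other and commute with $\Sigma_i$. For $\psi=\psi(t)$,

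$$\nabla_0\psi=\dot\psi-\tfrac i2\,\Omega\cdot\Sigma\,\psi,\qquad \nabla_j\psi=\tfrac12\left(k_{jl}\alpha_l-iw_{jl}\Sigma_l\right)\psi. \tag{2.6}$$

For a diagonal metric this is the spinor connection of [10]. We need the bilinear forms

$$N=\psi^\dagger\psi,\quad v_i=\psi^\dagger\alpha_i\psi,\quad s_i=\psi^\dagger\Sigma_i\psi,\quad \chi=\psi^\dagger\gamma_5\psi,\quad P=i\psi^\dagger\beta\gamma_5\psi.$$

Each of $|S|,|P|,|\chi|,|v|,|s|$ is at most $N$. The Fierz identity gives

$$|s|^2-\chi^2=S^2+P^2. \tag{2.7}$$

### C. Field equations

The Einstein equations are

$$\tfrac23\vartheta^2-|\sigma|^2+\operatorname{tr}\mathcal R=2\kappa T_{00},\qquad (\operatorname{div}k)_i=\kappa T_{0i},$$

$$\bigl(\dot k-[\hat\Omega,k]+\vartheta k+\mathcal R\bigr)_{ij}=\kappa\left[T_{ij}+\tfrac12(T_{00}-T_{ll})\delta_{ij}\right]. \tag{2.8}$$

The spinor equation is $i\gamma^\mu\nabla_\mu\psi=M\psi$, and $L_{\rm sp}=p$ on its solutions. For $\phi=\sqrt V\psi$ it reads

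$$\dot\phi=\left[-\tfrac12\,d\cdot\alpha+\tfrac i2(\Omega\cdot\Sigma+\tau\gamma_5)-iM\beta\right]\phi. \tag{2.9}$$

The constraints propagate by the contracted Bianchi identities.

### D. Energy-momentum tensor of the spinor field

We have $T_{ab}=\Theta_{(ab)}-\eta_{ab}\,p$, where $\Theta_{ab}=\operatorname{Re}(i\bar\psi\gamma_a\nabla_b\psi)$. Inserting (2.6) and (2.9) gives

$$\Theta_{00}=MS-\tfrac12\tau\chi,\qquad \Theta_{0i}=\tfrac12(ws)_i,$$

$$\Theta_{i0}=\tfrac12(\tau s-d\times s)_i,\qquad \Theta_{ij}=\tfrac12(\hat sk)_{ij}-\tfrac12\chi w_{ji}.$$

Hence

$$T_{00}=U-\tfrac12\tau\chi,\qquad T_{ij}=p\,\delta_{ij}+\tfrac14[\hat s,k]_{ij}-\tfrac12\chi w_{(ij)}, \tag{2.10}$$

and, in the adapted triad,

$$T_{01}=-\tfrac12hs_2,\qquad T_{02}=\tfrac14hs_1+\tfrac12\tau s_2,\qquad T_{03}=\tfrac12\tau s_3. \tag{2.11}$$

For $\tau=0$ we have $\Theta_{01}=\Theta_{10}=-hs_2/2$, so the two contributions to $T_{01}$ add. This is the term missing from [10].

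Equation (2.9) also yields

$$\begin{aligned}
&(VS)^{\cdot}=\tau VP,\qquad (VN)^{\cdot}=-V\,d\cdot v,\qquad (Vs)^{\cdot}=-V\chi\,d-\Omega\times Vs,\\
&(V\chi)^{\cdot}=-V\,d\cdot s+2MVP,\qquad (VP)^{\cdot}=-2MV\chi-\tau VS.
\end{aligned}\tag{2.12}$$

The Hamiltonian constraint and the evolution equations become

$$\tfrac23\vartheta^2=|\sigma|^2+2h^2+2\left(\tau-\tfrac\kappa4\chi\right)^2+2\kappa\left(U-\tfrac{\kappa}{16}\chi^2\right), \tag{2.13}$$

$$\dot k+\vartheta k+\mathcal R=\left[\hat\Omega+\tfrac\kappa4\hat s,\,k\right]+\kappa\left(U-\tfrac12SM\right)\mathbb 1-\tfrac\kappa4\chi\,(w+w^T). \tag{2.14}$$

In the adapted triad the momentum constraints are

$$k_{13}=\tfrac\kappa4s_2,\qquad k_{23}=-\tfrac\kappa4s_1,\qquad h(k_{11}-k_{33})=2\tau\left(k_{12}+\tfrac\kappa4s_3\right). \tag{2.15}$$

Thus the free data are $h,\tau,k_{12},\sigma_{22}$ and $\psi\in\mathbb C^4$, and (2.13) then fixes $\vartheta^2$. The trace of (2.14), combined with (2.13), gives

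$$\dot\vartheta=-\tfrac13\vartheta^2-|\sigma|^2-\tfrac\kappa2(U+3p)+\tfrac\kappa2\tau\chi. \tag{2.16}$$

## III. Solution to the field equations

### A. An exact reduction

By (2.15), spin along $e_2$ requires $k_{13}\neq0$. We therefore take

$$ds^2=dt^2-a^2\left[(e^{-mx_3}dx_1+f\,dx_3)^2+dx_3^2\right]-b^2dx_2^2, \tag{3.1}$$

where $m>0$ is constant and $a,b,f$ depend on $t$. The triad

$$e_1=a^{-1}e^{mx_3}\partial_1,\qquad e_2=b^{-1}\partial_2,\qquad e_3=a^{-1}(\partial_3-fe^{mx_3}\partial_1)$$

is adapted, with $h=m/a$, $\tau=0$ and $V=a^2b$. From (2.2), the nonzero components of $k$ and $\Omega$ are

$$k_{11}=k_{33}=H_1=\dot a/a,\qquad k_{22}=H_2=\dot b/b,\qquad k_{13}=-\Omega_2=\dot f/2.$$

By (2.12), $S=V_0/V$ with $V_0$ constant. The spinor equation is therefore linear:

$$\dot\phi=\left[\tfrac12h\alpha_3-\tfrac i4\dot f\,\Sigma_2-iM\beta\right]\phi. \tag{3.2}$$

The matrix $\beta\Sigma_2$ commutes with the bracket, so the condition $\beta\Sigma_2\psi=\pm\psi$ is preserved. Each eigenspace contains spinors with any value of $S$. Since $\beta\Sigma_2$ anticommutes with $\Sigma_1,\Sigma_3,\gamma_5$ and $\beta\gamma_5$, this condition gives

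$$s_1=s_3=\chi=P=0,\qquad s_2=\pm S.$$

The momentum constraints now reduce to the quadrature

$$\dot f=\pm\frac{\kappa V_0}{2V}. \tag{3.3}$$

It follows that $\Omega+\kappa s/4=0$, so the commutator in (2.14) vanishes. The 12 and 23 components of (2.14) are trivial. The 13 component is $(V\dot f)^{\cdot}=0$, which holds by (3.3).

Define

$$W=U+\frac{\kappa}{16}S^2,\qquad \Delta=H_1-H_2.$$

Then $|\sigma|^2=\frac23\Delta^2+\frac18\kappa^2S^2$ and $W-\frac12SW'=U-\frac12SM$. The remaining equations are

$$\dot H_1+\vartheta H_1-h^2=\dot H_2+\vartheta H_2=\kappa\left(W-\tfrac12SW'\right),\qquad \vartheta^2=\Delta^2+3h^2+3\kappa W. \tag{3.4}$$

These are the LRS type-III equations for a perfect fluid of energy density $W$. We have obtained the following.

**Result 1.** *For every mass and nonlinearity, each solution of (3.4), together with (3.2), (3.3) and $\beta\Sigma_2\psi=\pm\psi$, solves the spinor equation and all ten Einstein equations.*

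The expansion rates are $H_1\pm\kappa S/4$ and $H_2$, so the expansion is in general triaxial. Since $P=0$, the result also covers massive fields with the nonlinearities $F(S^2\pm P^2)$ of [10]. An elementary example is $F=-\kappa S^2/16$, with $a=mt$ and $b=(\kappa m_{\rm sp}V_0/2m^2)\ln t$ for $t>1$.

For later use, put

$$D=V\Delta,\quad \Pi=3VH_2=\dot V-2D,\quad \Phi(V)=3\kappa V^2W(V_0/V),\quad E=D^2+3m^2bV.$$

Since $h^2V=m^2b$, equations (3.4) give

$$\dot D=m^2b,\qquad \dot\Pi=\tfrac12\Phi'(V),\qquad \dot V^2=E+\Phi(V),\qquad \dot E=4\dot D\dot V, \tag{3.5}$$

$$b=CV^{1/3}e^{-2I/3},\qquad I=\int_{t_1}^t\frac DV\,dt. \tag{3.6}$$

A solution continues as long as $E$ is bounded and $V$ stays in a compact subset of $(0,\infty)$. In Secs. III B–D the potential is of polynomial type and $V_0>0$.

### B. Positive coupling

Let $\lambda S^{2n}$, $\lambda>0$, be the lowest term of $W$. For $n<1$ it is also the lowest term of $U$. Suppose that $\vartheta(t_0)>0$ and that $W>0$ for $0<S\le S(t_0)$. If all coefficients of $U$ are nonnegative, this covers every expanding solution of (3.4).

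The constraint in (3.4) keeps $\vartheta$ positive. For $Q=\Delta^2+3h^2=E/V^2$, equations (3.5) give

$$\dot Q=-2\vartheta(\Delta^2+h^2)\le-\tfrac23\vartheta Q. \tag{3.7}$$

So the solution continues while $V$ is finite, and $\dot V^2\ge\Phi>0$ shows that $V\to\infty$.

Use $\ell=\ln V$ as time, and introduce

$$x=\frac\Delta\vartheta,\qquad y=\frac{3h^2}{\vartheta^2},\qquad z=\frac{3\kappa W}{\vartheta^2},\qquad \tilde n=\frac{SW'}{2W}.$$

Then $x^2+y+z=1$ with $y,z>0$, and $\tilde n=n+O(e^{-c\ell})$. With $\Gamma=\frac23y+(1-\tilde n)z$, the system becomes

$$\frac{dx}{d\ell}=\frac y3-\Gamma x,\quad \frac{d\ln y}{d\ell}=\frac{4-2x}{3}-2\Gamma,\quad \frac{d\ln z}{d\ell}=2(1-\tilde n-\Gamma),\quad \frac{d\ln\vartheta}{d\ell}=\Gamma-1. \tag{3.8}$$

Let $n_*$ be the point of $[\frac13,\frac12]$ nearest to $n$, and set

$$x_*=3n_*-1,\qquad \mu=\frac{x_*(2-x_*)}{1-x_*^2}\in[0,1],\qquad Z=\frac{y^\mu z^{1-\mu}}{(1-x_*x)^2}\le4.$$

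Using (3.8) and $2-x_*=3(1-n_*)$, we find

$$\frac{d\ln Z}{d\ell}=\frac{2(1-n_*)(x-x_*)^2}{(1-x_*^2)(1-x_*x)}+2(\tilde n-n_*)\left[\frac{z}{1-x_*x}-1+\mu\right]. \tag{3.9}$$

Replacing $\tilde n$ by $n$ causes an integrable error. After this replacement the last term equals

- $2(\frac13-n)(1-z)$ if $n<\frac13$;
- zero if $\frac13\le n\le\frac12$;
- $(2n-1)z/(1-x/2)$ if $n>\frac12$.

Both terms in (3.9) are then nonnegative. Since $Z\le4$, both are integrable.

The functions $x,y,z$ and $dx/d\ell$ have bounded derivatives. Barbalat's lemma therefore gives $x\to x_*$ and $dx/d\ell\to0$, and also $z\to0$ if $n>\frac12$. For $n\le\frac12$, the first equation of (3.8) gives $(1-2x_*)y-x_*(2-x_*)z\to0$. Together with $y+z\to1-x_*^2$, this shows in every case that

$$y\to x_*(2-x_*),\qquad z\to1-2x_*,\qquad \Gamma\to1-\bar n,\qquad \bar n=\min(n,\tfrac12). \tag{3.10}$$

The deceleration parameter of the mean scale factor $V^{1/3}$ is $q=-1-3\dot\vartheta/\vartheta^2=2-3\Gamma$. Also $(1/\vartheta)^{\cdot}=1-\Gamma\to\bar n$. Hence the remaining proper time is finite if $n<0$. It is infinite if $n\ge0$, because $\vartheta$ is then bounded.

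Along a causal geodesic, the spatial momentum has logarithmic derivative at most $-k_{\min}$, where $k_{\min}$ is the least eigenvalue of $k$. Since $S/\vartheta\to0$, we have $k_{\min}>0$ at late times if $n<\frac12$, and $k_{\min}\ge-o(1/t)$ otherwise. For $n\ge0$ the momentum is thus at most $t^{o(1)}$, and the affine length is infinite.

**Result 2.** *Under the assumptions above, $V\to\infty$ and the following limits hold. For $n\ge0$ the spacetime is future causally geodesically complete.*

| Lowest power | $\lim q$ | $\lim H_2/H_1$ | Expansion |
|---|---|---|---|
| $n<0$ | $3n-1$ | $1$ | $V\to\infty$ in finite time |
| $n=0$ | $-1$ | $1$ | $\vartheta\to\sqrt{3\kappa\lambda}$ |
| $0<n\le\frac13$ | $3n-1$ | $1$ | $t\vartheta\to1/n$ |
| $\frac13<n<\frac12$ | $3n-1$ | $(1-2n)/n$ | $t\vartheta\to1/n$ |
| $n\ge\frac12$ | $\frac12$ | $0$ | $t\vartheta\to2$ |

The limit of $q$ is negative exactly when $n<1/3$, and all such solutions isotropize. The wider range $n<1/2$ in [10] comes from using $-V\ddot V/\dot V^2=(q-2)/3$ as the deceleration parameter. That quantity is negative even in a flat dust universe. The proportionality condition holds asymptotically for $n>1/3$, with its constant fixed by the potential: $\vartheta/\sigma_{33}\to3/x_*$.

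### C. Negative coupling

No solution of (3.5) has periodic $V$. Otherwise $\ddot V=2m^2b+\Phi'/2$ would make $b$ periodic. Then $D=(\dot V-3V\dot b/b)/2$ would be periodic, although $\dot D>0$.

Now let $\lambda<0$ and $n<1/2$, so that $\Phi\sim-CV^{2-2n}$ at large $V$. We first prove a bound that uses only this large-$V$ behavior:

$$D(t_1)>0\quad\Longrightarrow\quad V,\ b,\ D\ \text{ are bounded above for } t\ge t_1. \tag{3.11}$$

Choose $V_*$ so that $\Phi<0$ and $\Phi'\le-2c$ for $V\ge V_*$. Since $I\ge0$, (3.6) gives a bound $b\le b_*$ whenever $V\le V_*$.

Consider a maximal time interval on which $V>V_*$. Either it starts at $t_1$, or at its start

$$\Pi\le\sqrt{D^2+3m^2b_*V_*}-2D\le\sqrt{3m^2b_*V_*}.$$

So the starting value of $\Pi$ has a uniform bound $\Pi_*$. On the interval $\dot\Pi\le-c$ and $\dot b/b=\Pi/3V$, so $\ln b$ gains at most $\Pi_*^2/(6cV_*)$. Hence $b$ is bounded.

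Interpolating this bound with (3.6) gives $b\le CV^\varepsilon e^{-2\varepsilon I}$ for $0<\varepsilon\le\frac13$. Therefore

$$(D^2)^{\cdot}=2m^2bV\dot I\le CV^{1+\varepsilon}e^{-2\varepsilon I}\dot I.$$

With $\bar V=\max_{[t_1,t]}V$, integration gives $D^2\le C(1+\bar V^{1+\varepsilon})$. Thus

$$-\Phi(V)\le E\le C(1+\bar V^{1+\varepsilon}).$$

Choosing $\varepsilon<1-2n$ bounds $\bar V$, and then $D$. This proves (3.11).

Next, $E$ is bounded on any solution along which $\Phi$ has an upper bound $\Phi_0\ge0$. If $D$ becomes positive, this follows from (3.11). Otherwise $D$ is increasing and nonpositive, and the claim follows from $(\sqrt{E+\Phi_0})^{\cdot}\le2\dot D$.

Assume now that $\Phi(0+)\in(0,\infty]$ or $\Phi(0+)=-\infty$. This excludes only potentials whose highest power is $S^2$ with coefficient at most $-\kappa/16$.

In the first case let $V_-$ be the first zero of $\Phi$. For $V<V_-$ we have $\dot V\ne0$. If the solution ever contracts in this region, then $E$ decreases and $\dot V^2\ge c$, so $V$ reaches zero in finite time. If it never does, then $V\ge V_-$ from some time on.

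Thus, in either case, $\Phi$ is bounded above along every solution that does not collapse. Then $E$ is bounded, $V$ stays in a compact subset of $(0,\infty)$ because $-\Phi\le E$, and the solution exists for all future time.

If $D\le0$ forever, (3.6) gives $\dot D\ge c$, which is impossible. So $D$ increases to a limit $D_\infty>0$, $I$ grows linearly, and $b=O(e^{-ct})$. Consequently

$$\ddot V=\tfrac12\Phi'(V)+O(e^{-ct}),\qquad \dot V^2-\Phi(V)=D_\infty^2+O(e^{-ct}). \tag{3.12}$$

Suppose $-D_\infty^2$ is not one of the finitely many critical values of $\Phi$. The limit set of $(V,\dot V)$ is a compact connected part of a regular level curve, invariant under $\ddot V=\Phi'/2$. It is therefore a periodic orbit. In energy–angle coordinates near this orbit, the angular velocity is constant up to $O(e^{-ct})$, so the phase shift converges exponentially.

Finally, suppose all other coefficients of $U$ are nonnegative. Then $V\Phi'<(2-2n)\Phi\le0$ for $V\ge V_-$. A non-collapsing solution would eventually have $\dot\Pi\le-c$, although $\Pi=\dot V-2D$ is bounded.

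**Result 3.** *Let $\lambda<0$ and $n<1/2$, and exclude the borderline potentials above. Every solution of (3.4) has one of two futures.*

1. *$V\to0$ and $S\to\infty$ in finite proper time.*
2. *The solution exists for all future time, $V$ stays between positive bounds, and $b\to0$, $a\to\infty$ exponentially. Unless $-D_\infty^2$ is a critical value of $\Phi$, $V$ approaches a periodic function exponentially fast.*

*Only the first occurs if all other coefficients of $U$ are nonnegative. Only the second occurs if the highest power exceeds $S^2$ and has a negative coefficient.*

Oscillation therefore depends on the sign of the higher couplings. Even when the volume oscillates, the geometry never repeats.

### D. The diagonal metric

Consider the ansatz of [10],

$$ds^2=dt^2-a_1^2e^{-2mx_3}dx_1^2-a_2^2dx_2^2-a_3^2dx_3^2,\qquad m>0, \tag{3.13}$$

with $\psi=\psi(t)$ and $S>0$. Let the lowest term of $U$ be $\lambda S^{2n}$ with $n<1/2$. If $n=0$, assume also that $U$ has a nonzero term linear in $S$.

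Suppose a solution exists on some time interval. Here $\tau=0$ and $\Omega=0$, so (2.15) forces $s_1=s_2=0$ and $a_1\propto a_3$. After rescaling $x_1$, put $a_1=a_3=a$ and $a_2=b$. Equations (3.4)–(3.6) then hold with $W=U$.

For $B=Vs_3$, $X=V\chi$ and $Y=VP$, equations (2.12) and (2.7) give

$$\dot B=hX,\qquad \dot X=hB+2MY,\qquad \dot Y=-2MX,\qquad B^2-X^2=Y^2+V_0^2. \tag{3.14}$$

The 12 component of (2.14) adds the condition

$$DB=hVX. \tag{3.15}$$

The differential equations are analytic, so (3.15) holds on their whole maximal interval of existence. Differentiating it, and using $(hV)^{\cdot}=(H_1+H_2)hV$, we obtain

$$MY=-H_2X,\qquad\text{and hence}\qquad (Y^2)^{\cdot}=4H_2X^2. \tag{3.16}$$

Equations (3.14) and (3.15) also give $\dot B=\Delta B$ and $D^2<h^2V^2=m^2bV$.

The system is invariant under $(t,D,X)\to(-t,-D,-X)$, and $D$ is strictly increasing. We may therefore assume $D(t_1)>0$. Then $bV\ge c$ for $t\ge t_1$.

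Suppose $V$ were bounded above. By (3.6), $b$ would be bounded, so $V$ would be bounded away from zero and $E\le4m^2bV$ would be bounded. The solution would exist forever, and (3.6) would give $b\to0$, contradicting $bV\ge c$. So $V$ is unbounded, and (3.11) rules out $\lambda<0$.

For $\lambda>0$, the solution at some time meets the assumptions of Sec. III B, so (3.10) applies. At late times $0<H_2\le\vartheta$ and $X\ne0$. By (3.16), $|Y|\ge c$, and therefore

$$|M|\le C\vartheta|X|\le C\vartheta|B|. \tag{3.17}$$

If $n\ne0$, then $|M|\ge cU/S\ge cV\vartheta^2$, since $z$ has a positive limit. Thus $V\vartheta\le C|B|$. But $V\vartheta=V^{1-n+o(1)}$ and $|B|=V^{x_*+o(1)}$, with $x_*<\frac12<1-n$. This is a contradiction.

If $n=0$, the linear term ensures $|M|\ge c$, while $\vartheta$ has a positive limit. Here $|B|=V^{o(1)}$ and $h=V^{-1/3+o(1)}$. From $dD/d\ell=h^2V/\vartheta$ we get $D=V^{1/3+o(1)}$. So $X=DB/(hV)\to0$, which contradicts (3.17).

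**Result 4.** *For these potentials, with either sign of $\lambda$, the diagonal metric (3.13) admits no solution with $\psi=\psi(t)$ and $S>0$ on any time interval.*

This includes the potentials for which solutions are plotted in [10].

### E. General metric and general spinor

We now impose only homogeneity and work in the gauge $\Omega=0$. The commutator in (2.14) is orthogonal to $\sigma$, and $|\mathcal R|\le C|w|^2$. The structure constants of the triad evolve tensorially under (2.2) and are related to $w$ by a fixed linear isomorphism. Together with (2.12), these facts give

$$\begin{aligned}
&(|\sigma|^2)^{\cdot}\le-2\vartheta|\sigma|^2+C|\sigma||w|\,(|w|+\kappa N),\qquad (|w|^2)^{\cdot}\le\left(-\tfrac23\vartheta+C|\sigma|\right)|w|^2,\\
&|(VN)^{\cdot}|\le hVN,\qquad |(VS)^{\cdot}|\le|\tau|VN.
\end{aligned}\tag{3.18}$$

**Potentials regular at $S=0$.** Let $U\in C^2(\mathbb R)$, for example an ordinary polynomial. Suppose that initially $\vartheta>0$ and $N=N_0$, where

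$$\delta:=\min_{|S|\le N_0}U(S)-\frac{\kappa}{16}N_0^2>0. \tag{3.19}$$

While $N\le N_0$, (2.13) gives $\vartheta^2\ge3h^2+3\kappa\delta$. So $\vartheta$ stays positive, and

$$\dot N\le(h-\vartheta)N\le-\left(1-3^{-1/2}\right)\sqrt{3\kappa\delta}\;N.$$

Hence the condition $N\le N_0$ persists and $N$ decays exponentially.

The constraint (2.13) also gives $|\sigma|+|w|\le C(1+\vartheta)$. Put $H=\sqrt{\kappa U(0)/3}$. Since $U+3p=-2U(0)+O(N)$, equations (2.16) and (2.13) imply

$$\dot\vartheta\le\tfrac13(9H^2-\vartheta^2)+C(1+\vartheta)N,\qquad \vartheta^2\ge9H^2-CN.$$

The first inequality bounds $\vartheta$. Then $k$, $w$ and $\psi$ are bounded, so the solution exists for all future time. The two inequalities together show that $\vartheta\to3H$ exponentially. By (2.13), $\sigma$ and $w$ also decay exponentially.

In particular $\vartheta-3H$, $|\sigma|$ and $h$ are integrable. The estimates (3.18) now give, in turn, $|w|=O(e^{-Ht})$, $N=O(e^{-3Ht})$ and $|\sigma|=O(e^{-2Ht})$. Equation (2.13) then gives $\vartheta-3H=O(e^{-2Ht})$. By (2.2), the vectors $e^{Ht}e_i$ converge to a basis. Since $k$ is eventually positive definite, geodesic completeness follows as in Sec. III B.

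**Result 5.** *Every initially expanding type-III solution satisfying (3.19) is future causally geodesically complete, whatever its initial shear and curvature. The metric $e^{-2Ht}g_t$ converges to a Riemannian metric, and*

$$k=H\,\mathbb 1+O(e^{-2Ht}),\qquad \mathcal R=O(e^{-2Ht}),\qquad \psi^\dagger\psi=O(e^{-3Ht}).$$

For the linear Dirac field with a cosmological constant $\Lambda$, condition (3.19) reads $\Lambda>\kappa|m_{\rm sp}|N_0+\kappa^2N_0^2/16$.

**Potentials of polynomial type.** Let the lowest term of $U$ be $\lambda S^{2n}$, with $\lambda>0$ and $n<1/3$. Since $VS$ is no longer conserved, we must also show that $S$ stays positive. Define

$$\eta=\frac{(|\sigma|^2+|w|^2)^{1/2}}{\vartheta},\qquad \zeta=\frac{\kappa N}{\vartheta},\qquad \tilde n=\frac{SU'}{2U}.$$

Choose $S_1$ and $c_0>0$ so that $U>0$ and $\tilde n\le\frac13-2c_0$ on $(0,S_1]$. Consider the open set of data

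$$\vartheta>0,\qquad 0<S<S_1/2,\qquad \zeta<\varepsilon,\qquad \eta N<\varepsilon S. \tag{3.20}$$

Since $S\le N$, these data also have $\eta<\varepsilon$.

While $0<S\le S_1$ and $\eta,\zeta\le1$, equations (2.13) and (2.16) give

$$\frac{3\kappa U}{\vartheta^2}=1+O(\eta^2+\eta\zeta),\qquad \frac{d\ln\vartheta}{d\ell}=-\tilde n+O(\eta^2+\eta\zeta). \tag{3.21}$$

Combining this with (3.18), we obtain

$$\frac{d\ln\eta}{d\ell}\le\tilde n-\tfrac13+C(\eta+\zeta),\qquad \frac{d\ln\zeta}{d\ell}\le\tilde n-1+C(\eta+\zeta). \tag{3.22}$$

The constants here do not depend on the data. For small $\varepsilon$, both $\eta$ and $\zeta$ therefore decay at least as fast as $e^{-c_0(\ell-\ell_{\rm in})}$, where "in" marks initial values. The last two estimates of (3.18) then give

$$VN\le2(VN)_{\rm in},\qquad |VS-(VS)_{\rm in}|\le C(\eta VN)_{\rm in}\le C\varepsilon\,(VS)_{\rm in}.$$

For $C\varepsilon<1/2$ this keeps $S$ inside $(0,S_1)$, so the assumed bounds persist. On bounded intervals of $\ell$, $S$ and $\vartheta$ stay between positive bounds and the other variables are bounded. The solution thus continues to $\ell=\infty$, and $VS$ has a positive limit.

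Now $\tilde n-n$, $\eta$ and $\zeta$ are integrable in $\ell$, so (3.22) gives $\eta=O(V^{n-1/3})$. By (3.21), $q\to3n-1$. By (2.2), $V^{-2/3}g_t$ converges. For $n\ge0$, $\vartheta$ is bounded and $k$ is eventually positive definite, which gives completeness.

Finally, take any solution of Result 2 with $n<1/3$. By (3.7) and $\vartheta^2\ge3\kappa W$, it has $\eta=O(V^{n-1/3})$. Then $VN$ is bounded by (3.18), so $N/S$ is bounded and $\zeta\to0$. The solution therefore enters the set (3.20). By continuous dependence on initial data, so do all nearby solutions.

**Result 6.** *Let $\lambda>0$ and $n<1/3$. Every solution of Result 2 has a neighborhood, in the full space of homogeneous type-III data, in which all solutions satisfy*

$$V\to\infty,\qquad q\to3n-1<0,\qquad |\sigma|/\vartheta=O(V^{n-1/3}).$$

*For these solutions $V^{-2/3}g_t$ converges to a Riemannian metric. They are future causally geodesically complete if $n\ge0$.*

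## IV. Conclusion

Bianchi type-III spacetime supports a massive spinor field with any nonlinearity $F(S)$, but for the potentials of [10] the metric cannot be diagonal. In the family (3.1), the spin drives an off-diagonal shear, which acts on the scale factors by adding $\kappa S^2/16$ to the potential. No relation between shear and expansion has to be imposed.

For positive coupling these solutions accelerate and isotropize when $n<1/3$. They decelerate and remain anisotropic when $n>1/3$. For negative coupling with $n<1/2$, apart from the borderline cases stated in Sec. III C, they collapse or have asymptotically periodic volume.

The accelerating behavior does not depend on the special form (3.1). It is stable under all homogeneous type-III perturbations. For regular potentials it holds for arbitrary shear and curvature under the explicit condition (3.19), which we do not claim is optimal. The non-accelerating regimes outside the family (3.1), and inhomogeneous perturbations, are not treated here.
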